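\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{The Optimal Quantum Query Exponent for Testing Spectral Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the quantum query complexity of expansion testing depends on the gap between the accepted and the rejected graphs. Fix $0<\alpha<1$, and consider distinguishing $N$-vertex bounded-degree graphs with second eigenvalue at most $\lambda$ from graphs that are far from having second eigenvalue at most $\lambda^\alpha$. For every $\eta>0$ we give a quantum algorithm that uses $O(N^{1/(3-\alpha)+\eta})$ queries. We also show that $\Omega(N^{1/(3-\alpha)-\eta})$ queries are necessary when $\lambda$ is a small enough constant and the degree bound is chosen suitably. Thus the optimal exponent is $1/(3-\alpha)$. It takes every value between $1/3$, which was the best previous lower bound, and $1/2$. The algorithm applies a spectral filter to the empirical distribution of a set of random walks. The lower bound uses a compressed oracle for sparse random graphs, together with estimates on correlations in the Ising model.
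\end{abstract}

\section{Introduction}

A \emph{property tester} inspects a small part of its input and decides whether the input has a given property or must be changed substantially to acquire it. Expansion of bounded-degree graphs is a basic example of a property that can be tested in sublinear time but not in constant time. Classically, $\Omega(\sqrt N)$ queries are needed for graphs on $N$ vertices \cite{GR02}. The collision tester of Goldreich and Ron \cite{GR00} uses $\tilde O(N^{1/2+\mu})$ queries to distinguish graphs with vertex expansion $a$ from graphs that are far from having expansion $\Omega(\mu a^2)$ \cite{CS10,KS11,NS10}.

Ambainis, Childs, and Liu \cite{ACL11} solved the same problem with $\tilde O(N^{1/3+3\mu})$ quantum queries, and proved a quantum lower bound of $\tilde\Omega(N^{1/4})$. Later algorithms improved the dependence on $a$ \cite{AS19,Ape20}. Recently, Kayal, Sen, and Szab\'o \cite{KSS26} raised the lower bound to $\tilde\Omega(N^{1/3})$. These bounds meet only in the limit $\mu\to0$, where the rejected graphs expand far less than the accepted ones. The dependence of the complexity on this gap is posed as an open problem in \cite{KSS26}.

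Here we answer this question for the spectral form of the problem, which is the form originally proposed in \cite{GR00}. The tester must accept graphs with second eigenvalue at most $\lambda$ and reject graphs that are far from having second eigenvalue at most $\lambda^\alpha$. We show that the best query exponent that can be guaranteed in terms of $\alpha$ is exactly
\[
\frac1{3-\alpha}.
\]
The upper bound (Theorem~\ref{thm:ub}) holds for every degree bound and every $\lambda$. In particular, fewer than $\sqrt N$ queries suffice for any constant gap between the two eigenvalues, however small. The lower bound (Theorem~\ref{thm:lb}) exceeds $N^{1/3}$ by a polynomial factor for every $\alpha>0$, and it approaches $\sqrt N$ as $\alpha\to1$. Both bounds have consequences for combinatorial expansion, which we state after the theorems.

Where does this exponent come from? Suppose that the graph has a spread-out eigenvector with eigenvalue $\lambda^\alpha$. Run $K$ random walks from one vertex for $L$ steps, where $\lambda^{2L}=1/K$. Over these steps the correlation with the eigenvector decays by $\lambda^{\alpha L}=K^{-\alpha/2}$. A superposition over the endpoints should therefore have overlap about $\sqrt{K^{1-\alpha}/N}$ with the eigenvector. Such an overlap can be detected with about $\sqrt{N/K^{1-\alpha}}$ queries, which balances the cost of the walks when $K^{3-\alpha}=N$. Starting from a classically grown seed set is an idea of Apers \cite{Ape20}, and the detection uses quantum singular value transformation \cite{GSLW19}. The main work is to find a suitable vector in \emph{every} graph that must be rejected. The arguments of \cite{CS10,KS11,NS10} repair a graph at the cost of a constant factor in its expansion. We need a repair procedure that has arbitrarily small loss in the eigenvalue and keeps the degree bound.

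The lower bounds of \cite{ACL11,KSS26} use the polynomial method, and the graphs they reject are disconnected. Such graphs cannot give an exponent above $1/3$. We instead use graphs with a noisy planted cut, as Chiplunkar et al.\ \cite{CKKMP18} did classically. We analyze them with Zhandry's compressed oracle method \cite{Zha19}, comparing two computations through a map between their input registers that nearly commutes with queries. This strategy was developed by Belovs \cite{Bel26} and by Cornelissen, Gilani, and Zhou \cite{CGZ26}; see also \cite{GZ26} for compressed oracles for random graphs. Our contribution is the choice of the map and its analysis. The map attaches to each recorded graph the Ising distribution on that graph, and the error per query is governed by spin correlations. Along the way we obtain a quantum lower bound for detecting communities in the sparse stochastic block model (Lemma~\ref{lem:sbm}), which may be useful elsewhere.

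Several questions remain. Our lower bound takes $\lambda$ small and the degree large, and we do not determine the exponent for each individual choice of these two parameters. In addition, we treat all parameters other than $N$ as constants, and the dependence of our algorithm on them is poor.

\medskip

We close this section by fixing the model. Graphs are simple, have vertex set $V=\{1,\ldots,N\}$, and have maximum degree at most a constant $d\ge3$. As in \cite{ACL11}, a query applies the unitary $\ket{v,i,z}\mapsto\ket{v,i,z\oplus f_G(v,i)}$, where $f_G(v,i)$ is the $i$th neighbor of $v$, or a blank symbol if there is none. A graph is \emph{$\eps$-far} from a property if it differs in at least $\eps dN$ edges from every graph on $V$ of maximum degree at most $d$ that has the property.

The walk matrix $P=P_G$ has $P(u,v)=1/d$ for each edge $uv$, has $P(v,v)=1-\deg(v)/d$, and is zero elsewhere. Let $J$ be the matrix with all entries $1/N$, and let $\lambda(G)$ be the largest eigenvalue of $P-J$. This is the second eigenvalue of $P$ whenever the latter is nonnegative. A \emph{$(\lambda,\alpha,\eps)$-tester} accepts with probability at least $2/3$ if $\lambda(G)\le\lambda$, and rejects with probability at least $2/3$ if $G$ is $\eps$-far from the property $\lambda(G)\le\lambda^\alpha$. The \emph{conductance} $\Phi(G)$ is the minimum of $e(U,V-U)/(d|U|)$ over $0<|U|\le N/2$. Throughout, $N$ is sufficiently large, and ``with high probability'' means with probability $1-o(1)$.

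\section{Quantum Algorithm for Testing Expansion}

The algorithm picks a random vertex, runs $K$ random walks from it, and records the empirical distribution $\hat p$ of their endpoints. It rejects if $\|\hat p\|^2$ is much larger than $1/K$. Otherwise it prepares the state $\hat p/\|\hat p\|$, which requires no further queries. It then uses a polynomial in $P$ and amplitude amplification to look for a component of this state, orthogonal to the uniform vector, with eigenvalue noticeably above $\lambda$.

If $\lambda(G)\le\lambda$, there is no such component. For the converse, we first show that if deleting a small set of vertices removes all the large nontrivial eigenvalues, then $G$ is close to an expander of the same degree bound. By Grothendieck--Pietsch factorization, it follows that when $G$ is far from expanding, the eigenvectors with large eigenvalues span a unit vector of $\ell_1$ norm $\Omega(\sqrt N)$. A second moment calculation then shows that $\hat p$ has the required overlap. The details, given in Appendix~\ref{app:ub}, establish the following.

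\begin{theorem}\label{thm:ub}
For all constants $d\ge3$, $\lambda,\alpha,\eps\in(0,1)$, and $\eta>0$, there is a quantum $(\lambda,\alpha,\eps)$-tester that makes $O(N^{1/(3-\alpha)+\eta})$ queries.
\end{theorem}

Cheeger's inequalities \cite{HLW06} give $\Phi(G)\ge(1-\lambda(G))/2$ and $\lambda(G)\le1-\Phi(G)^2/2$. Also $1-\lambda^\alpha\ge\alpha(1-\lambda)$. Taking $\lambda=1-\phi^2/2$, we see that the same algorithm distinguishes conductance at least $\phi$ from being $\eps$-far from conductance $\alpha\phi^2/4$. In the terms of \cite{ACL11}, it distinguishes vertex expansion $a$ from being $\eps$-far from vertex expansion $\alpha a^2/(4d^2)$.

\section{Quantum Lower Bound for Testing Expansion}

\subsection{Overview}

Our second result shows that the exponent in Theorem~\ref{thm:ub} cannot be lowered.

\begin{theorem}\label{thm:lb}
Fix $\alpha\in(0,1)$ and $\eta>0$. For every sufficiently small constant $\lambda>0$ there is a degree bound $d=O(\lambda^{-2})$ such that every quantum $(\lambda,\alpha,\eps)$-tester with $\eps\le\lambda^\alpha/10$ makes $\Omega(N^{1/(3-\alpha)-\eta})$ queries.
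\end{theorem}

\begin{proof}
We begin with random graphs whose degrees are not bounded. Fix an integer $k\ge2$, and put $p=k/N$. For $0\le\theta<1$, the block model $\cB_\theta$ generates a graph $X$ as follows:
\begin{enumerate}
\item Choose $\sigma\in\{\pm1\}^N$ uniformly at random.
\item Include each pair $xy$ independently with probability $p(1+\theta\sigma_x\sigma_y)$.
\end{enumerate}
Thus $\cB_0$ is the Erd\H{o}s--R\'enyi distribution. We allow the algorithm \emph{star queries} $\ket{x,z}\mapsto\ket{x,z\oplus X_x}$, where $X_x$ is the entire row $x$ of the adjacency matrix. The following lemma, proved in Section~\ref{sec:sbm}, is the core of the argument.

\begin{lemma}\label{lem:sbm}
Fix $\beta\in(0,1)$, $\eta>0$, $k\ge2$, and $\theta>0$, and let $b=2000k$. Suppose that $b^{1-\beta}\ge e$ and $\theta^2\le b^{-\beta}$. For any quantum algorithm making $T\le N^{1/(3-\beta)-\eta}$ star queries, the acceptance probabilities on $\cB_0$ and $\cB_\theta$ differ by $o(1)$.
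\end{lemma}

The next lemma, proved in Appendix~\ref{app:red}, turns $X$ into a graph of bounded degree.

\begin{lemma}\label{lem:red}
Let $d=4k\ge12$ and fix $\theta\in(0,1)$. Using randomness independent of $X$, one can map $X$ to a graph $G$ on $V$ of maximum degree at most $d$ so that the following hold with high probability.
\begin{enumerate}
\item[(a)] For $X\sim\cB_0$ or $X\sim\cB_\theta$, a query to $G$ can be simulated with $O(\log N)$ star queries to $X$.
\item[(b)] For $X\sim\cB_0$, we have $\lambda(G)\le3/\sqrt d$.
\item[(c)] For $X\sim\cB_\theta$, we have $\sum_x\sigma_x=o(N)$ and $\sigma^{T}P_G\sigma\ge0.15\,\theta N$.
\end{enumerate}
\end{lemma}

Choose $\beta\in(0,\alpha)$ with $1/(3-\beta)>1/(3-\alpha)-\eta/2$. Let $d=4k$ be the least multiple of $4$ with $d\ge9/\lambda^2$, and let $\theta=10\lambda^\alpha$. Then $b=\Theta(\lambda^{-2})$. Since $\beta<\alpha$, the hypotheses of both lemmas hold when $\lambda$ is small enough.

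If $X\sim\cB_0$, then $\lambda(G)\le\lambda$ with high probability. Suppose instead that $X\sim\cB_\theta$. Changing one edge changes $\sigma^TP_G\sigma$ by at most $4/d$, and $\eps\le\theta/100$. Hence, with high probability, every $G'$ within $\eps dN$ edge changes of $G$ satisfies
\begin{equation}\label{eq:far}
\sigma^TP_{G'}\sigma\ge0.11\,\theta N.
\end{equation}
Since $\sigma^TJ\sigma=o(N)$, this gives $\lambda(G')>\theta/10=\lambda^\alpha$.

A tester with at most $N^{1/(3-\alpha)-\eta}$ queries would therefore distinguish $\cB_0$ from $\cB_\theta$ with advantage $1/3-o(1)$, using at most $N^{1/(3-\beta)-\eta/3}$ star queries. This contradicts Lemma~\ref{lem:sbm}.
\end{proof}

The accepted graphs in this proof have $\Phi(G)\ge(1-\lambda)/2$. For the rejected ones, applying \eqref{eq:far} to the cut defined by $\sigma$ gives $\Phi(G')<(1-\lambda^\alpha)/2$. Taking $\alpha$ near $1$, we find that for every $\eta>0$ there are constants $d$, $\eps$, and $\phi>\phi'>0$ for which distinguishing conductance at least $\phi$ from being $\eps$-far from conductance $\phi'$ takes $\Omega(N^{1/2-\eta})$ quantum queries.

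\subsection{Proof of Lemma~\ref{lem:sbm}}\label{sec:sbm}

Decreasing $\eta$ only strengthens the lemma, so assume $\eta<\beta/3$. Set
\[
h=\Big\lfloor\frac{\log_bN}{3-\beta}\Big\rfloor,\qquad q=b^h,\qquad m=q^{\beta/2}N^{-\eta/2},\qquad\Delta=\lceil\ln N\rceil.
\]
Then $q=\Theta(N^{1/(3-\beta)})$, $T=O(qN^{-\eta})$, $m=N^{\Omega(1)}$, and $\theta^{2h}\le q^{-\beta}$.

We purify the algorithm and keep its input in superposition, using one qubit for each pair of vertices. A basis state $\ket D$ of these qubits is a graph on $V$. Let $a_{xy}$ be the operator $\ket1\bra0-\ket0\bra1$ on the qubit for $xy$, and put
\[
\tau=\arcsin\sqrt p,\qquad\tau_{xy}(\sigma)=\arcsin\sqrt{p(1+\theta\sigma_x\sigma_y)}.
\]
For $\cB_0$, the input state is $W_0\ket\varnothing$, where $W_0=\prod_{xy}e^{\tau a_{xy}}$. For $\cB_\theta$, we add a register holding the uniform superposition over $\sigma$, and use the controlled rotation $W_1=\prod_{xy}e^{\tau_{xy}(\sigma)a_{xy}}$ instead.

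Now change basis by $W_i^{-1}$. The input register, which we call the \emph{database}, then starts out empty. Let $O$ be the star query, controlled by the input register. A query at $x$ commutes with the rotations on pairs that do not contain $x$. In the new basis it therefore becomes $e^{-A_i}Oe^{A_i}$, where
\[
A_0=\sum_x\ket x\bra x\otimes\sum_{y\ne x}\tau a_{xy},\qquad
A_1=\sum_x\ket x\bra x\otimes\sum_{y\ne x}\tau_{xy}(\sigma)a_{xy},
\]
and $\ket x\bra x$ acts on the query register. An \emph{intermediate state} is a state $e^{uA_0}\psi$, where $0\le u\le1$ and $\psi$ is the state of the computation on $\cB_0$ just before or just after a query.

To compare the two computations, define the Ising distribution on a graph $D$, and its correlation matrix, by
\[
\pi_D(\sigma)\propto\prod_{xy\in D}(1+\theta\sigma_x\sigma_y),\qquad
C_D(x,y)=\E_{\sigma\sim\pi_D}[\sigma_x\sigma_y].
\]
Let $\Gamma$ be the isometry
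\[
\Gamma\ket D=\ket D\otimes\sum_\sigma\sqrt{\pi_D(\sigma)}\,\ket\sigma.
\]
It maps the first initial state to the second, and it commutes with $O$ and with the algorithm's own operations. For the remaining $2T$ factors we use the identity
\[
e^{\pm A_1}\Gamma-\Gamma e^{\pm A_0}=\pm\int_0^1e^{\pm(1-u)A_1}(A_1\Gamma-\Gamma A_0)e^{\pm uA_0}\,du.
\]
By telescoping, the two final states satisfy
\begin{equation}\label{eq:hybrid}
\|\psi^{\rm final}_1-\Gamma\psi^{\rm final}_0\|\le2T\sup_\psi\|(A_1\Gamma-\Gamma A_0)\psi\|,
\end{equation}
where $\psi$ ranges over intermediate states. As $\Gamma$ acts only on the input registers, it suffices to show that the right side is $o(1)$.

All paths below are self-avoiding. Let $\cyc(D)$ be the dimension of the cycle space of $D$, and let $c_0\ge1$ be a constant to be fixed in Appendix~\ref{app:good}. We call $D$ \emph{good} if:
\begin{enumerate}
\item[(G1)] it has maximum degree at most $\Delta$ and at most $q$ non-isolated vertices;
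\item[(G2)] every vertex set $U$ spans at most $2|U|$ edges;
\item[(G3)] on every path of length at most $2h$, the degrees of the vertices sum to at most $bh/8$;
\item[(G4)] any two vertices are joined by at most $c_0$ paths of length at most $2h$;
\item[(G5)] $\cyc(D)\le m$.
\end{enumerate}
Deleting edges preserves goodness. We need two facts about this notion, which are proved in Appendices~\ref{app:corr} and~\ref{app:good}, respectively.

\begin{prop}\label{prop:corr}
The entries of $C_D$ lie in $[0,1]$. There is $\Lambda=O(q^{1-\beta}\log N)$ such that every good $D$ satisfies $\|C_D\|\le\Lambda$ and $\sum_yC_D(x,y)^2\le\Lambda$ for all $x$.
\end{prop}

\begin{prop}\label{prop:good}
If the database of an intermediate state is measured, it is good with probability $1-O(N^{-3})$.
\end{prop}

Let $A_1'$ be obtained from $A_1$ by replacing $\tau_{xy}(\sigma)$ with $\tau\sqrt{1+\theta\sigma_x\sigma_y}$. Each coefficient changes by $O(N^{-3/2})$, so $\|A_1-A_1'\|=O(N^{-1/2})$.

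\begin{prop}\label{prop:comm}
If $\psi$ is supported on good databases, then $\|(A_1'\Gamma-\Gamma A_0)\psi\|\le3\tau\sqrt{\Lambda(\Delta+1)}\,\|\psi\|$.
\end{prop}

Since $\|A_0\|$ and $\|A_1\|$ are $O(\sqrt N)$, the part of an intermediate state on databases that are not good contributes $O(1/N)$ to the supremum in \eqref{eq:hybrid}. The right side of \eqref{eq:hybrid} is therefore
\[
O\Big(T\sqrt{\Lambda\Delta/N}+T/\sqrt N\Big)=O\Big(N^{-\eta}\sqrt{q^{3-\beta}/N}\,\log N\Big)=o(1).
\]
This proves Lemma~\ref{lem:sbm}, given the three propositions.

\begin{proof}[Proof of Proposition~\ref{prop:comm}]
All the operators preserve the query register, so fix its value $x$. Write $\psi=\sum_D\psi_D\otimes\ket D$. For a given $D$, let $y$ range over the vertices other than $x$ with $xy\notin D$, and write $c_y=C_D(x,y)$. Then
\begin{equation}\label{eq:bayes}
\pi_{D+xy}(\sigma)=\pi_D(\sigma)\,\frac{1+\theta\sigma_x\sigma_y}{1+\theta c_y}.
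\end{equation}
Write $A_1'\Gamma-\Gamma A_0=E^+-E^-$, where $E^+$ collects the terms that add an edge and $E^-$ collects those that remove one.

By \eqref{eq:bayes},
\[
E^+\ket D=\tau\sum_y\big(\sqrt{1+\theta c_y}-1\big)\,\Gamma\ket{D+xy}.
\]
The coefficient in parentheses lies in $[0,c_y]$. Each graph arises as $D+xy$ from at most $\Delta+1$ good graphs $D$. By Cauchy--Schwarz, $\|E^+\psi\|^2\le\tau^2(\Delta+1)\Lambda\|\psi\|^2$.

Next let $r_y=(1+\theta c_y)^{-1/2}$, so that $1-c_y\le r_y\le1$. By \eqref{eq:bayes}, the component of $E^-\psi$ on $\ket D\ket\sigma$ is
\[
\tau\sqrt{\pi_D(\sigma)}\,\Big(\sum_y(r_y-1)\psi_{D+xy}+\theta\sigma_x\sum_y\sigma_yr_y\psi_{D+xy}\Big).
\]
This vanishes unless $D$ is good. The first sum has squared norm at most $\Lambda\sum_y\|\psi_{D+xy}\|^2$, by Cauchy--Schwarz. For the second sum,
\[
\E_{\sigma\sim\pi_D}\Big\|\sum_y\sigma_yr_y\psi_{D+xy}\Big\|^2
=\sum_{y,z}C_D(y,z)\,r_yr_z\langle\psi_{D+xy},\psi_{D+xz}\rangle
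\le\Lambda\sum_y\|\psi_{D+xy}\|^2.
\]
When we sum over $D$, each good graph occurs as $D+xy$ at most $\Delta$ times. Hence $\|E^-\psi\|^2\le4\tau^2\Delta\Lambda\|\psi\|^2$. Adding the two norm bounds completes the proof.
\end{proof}

\appendix

\section{Quantum algorithm for testing expansion}\label{app:ub}

\subsection{Repairing a graph}

Write $M[Y]$ for the principal submatrix of $M$ indexed by $Y$. Let $\lambda(G;Y)$ be the largest eigenvalue of $(P_G-J)[Y]$, and let $\rho(G;Y)=\|P_G[Y]\|$. Since $P_G[W]$ has nonnegative entries, its norm is its largest eigenvalue. Thus
\begin{equation}\label{eq:small}
\rho(G;W)\le\lambda(G;Y)+|W|/N\qquad\text{for }W\subseteq Y.
\end{equation}
Let $Z_r$ denote the set of vertices within distance $r$ of a set $Z$. The following estimate lets us examine a modified region separately from the rest of the graph.

\begin{prop}\label{prop:glue}
If $r\ge1$ and $Z_r\subseteq Y$, then
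\[
\lambda(G;Y)\le\max\{\lambda(G;Y-Z),\,\rho(G;Z_r)\}+1/r+2\sqrt{|Z_r|/N}.
\]
\end{prop}

\begin{proof}
For $0\le i<r$, let $C_i$ consist of the entries of $P[Y]$ between $Z_i$ and $Y-Z_i$. Then
\[
(P-J)[Y]=\big(P[Z_i]\oplus(P-J)[Y-Z_i]\big)+C_i-\big(J[Y]-0\oplus J[Y-Z_i]\big).
\]
The largest eigenvalue of the first term is at most the stated maximum. Since $J$ is the projector onto the uniform vector, the last term has norm at most $2\sqrt{|Z_r|/N}$. The matrices $C_i$ involve disjoint sets of edges, so $\|\sum_iC_i\|\le1$. Now average over $i$.
\end{proof}

We also use a standard comparison. Let $M$ and $M'$ be symmetric matrices with nonnegative entries. Call a map $\varphi$ between their index sets an \emph{immersion} if
\[
\sum_{y:\,\varphi(y)=y'}M(x,y)\le M'(\varphi(x),y')\qquad\text{for all }x,y'.
\]
By induction, $(M^n\mathbf 1)(x)\le(M'^{\,n}\mathbf 1)(\varphi(x))$ for all $n$. Hence $\|M\|\le\|M'\|$ if an immersion exists.

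Give each vertex $v$ exactly $d$ \emph{ports}: one leading to each neighbor, and $d-\deg(v)$ \emph{idle} ports leading back to $v$. Consider a rooted tree whose non-leaf vertices have degree $d$. For any vertex $v$ of $G$, we can \emph{unfold} $G$ along this tree, starting at $v$. That is, we construct level by level a map $\varphi$ that sends the root to $v$, and sends the neighbors of each non-leaf $a$ to the $d$ port targets of $\varphi(a)$, with multiplicity.

\begin{lemma}\label{lem:repair}
For all $d\ge3$ and $\gamma,\eps>0$ there is $\delta>0$ with the following property. If $|B|\le\delta N$ and $\lambda(G;V-B)\le\kappa$, then changing fewer than $\eps dN$ edges of $G$ yields a graph $G'$ of maximum degree at most $d$ with $\lambda(G')\le\kappa+\gamma$.
\end{lemma}

\begin{proof}
We may assume that $B$ is nonempty, so that $1/N\le\delta$. Fix an integer $r>4/\gamma$. In this proof, implied constants depend only on $d$ and $r$. Let $\cT$ be the rooted tree with all leaves at depth $t=r+2$ and all other vertices of degree $d$. We first create many copies of $\cT$ far from $B$, and then use them to reconnect the neighborhood of $B$.

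\emph{Step 1: creating trees.} Put $R=t+r$. The \emph{type} of a vertex is the restriction of $P_G$ to its ball of radius $R$, up to relabelings that preserve the center. There are $O(1)$ types. If $\delta$ is small, we can therefore find $\Omega(N)$ vertices of one type that are at distance more than $2R+1$ from each other and more than $R+2r+3$ from $B$. Since $|B_{r+1}|=O(\delta N)$, we can select from them $2d|B_{r+1}|$ disjoint groups of $|\cT|$ vertices each.

Let $H$ be one of these balls, and let $\varphi\colon\cT\to H$ be an unfolding from its center. Identify the balls of a group with $H\times\cT$, so that $(x,a)$ is the copy of $x$ in ball number $a$. For each edge $aa'$ of $\cT$, with $x=\varphi(a)$ and $y=\varphi(a')$, do the following.
\begin{itemize}
\item If $x\ne y$, replace the edges $(x,a)(y,a)$ and $(x,a')(y,a')$ by $(x,a)(y,a')$ and $(x,a')(y,a)$.
\item If $x=y$, add the edge $(x,a)(x,a')$.
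\end{itemize}
By the definition of an unfolding, no edge is replaced twice, and the second rule uses only idle ports. Doing this in every group gives a simple graph $G_1$ of maximum degree at most $d$. In each group, the vertices $(\varphi(a),a)$ induce a copy of $\cT$.

Let $Z$ be the union of the balls of radius $t$ in $G$ around the selected vertices. All changes lie inside $Z$, so $Z_r$ is the union of the balls of radius $R$, in $G_1$ as in $G$. The map $(x,a)\mapsto x$ is an immersion of $P_{G_1}[Z_r]$ into $P_G[H]$. By \eqref{eq:small}, $\rho(G_1;Z_r)\le\kappa+O(\delta)$. Proposition~\ref{prop:glue} with $Y=V-B$ now gives
\[
\lambda(G_1;V-B)\le\kappa_1:=\kappa+1/r+O(\sqrt\delta).
\]
Applying \eqref{eq:small} to a copy of $\cT$ shows also that the adjacency matrix of any subtree of $\cT$, divided by $d$, has norm at most $\kappa_1+O(\delta)$.

\emph{Step 2: reconnecting.} Let $U=B_{r+1}$, and delete all edges that meet $U$. Call a port \emph{free} if it belongs to a vertex of $U$ or if its edge was just deleted. There are at most $2d|U|$ free ports, so we can assign a separate copy of $\cT$ to each. In that copy, let $a$ be the root and let $a'$ be one of its children. Delete $aa'$, and join $a$ to the owner of the free port. Call the resulting graph $G'$.

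Now let $Z$ consist of $B_{r+2}$, as defined in $G$, together with all these vertices $a$ and $a'$. The matrices $P_{G'}$ and $P_{G_1}$ agree on $V-Z$, so $\lambda(G';V-Z)\le\kappa_1$. The set $Z_r$ splits into mutually non-adjacent pieces of three kinds.
\begin{enumerate}
\item A vertex of $U$ with $d$ trees of depth $r$ attached. This piece is isomorphic to a subtree of $\cT$ and has no idle ports, so its norm is at most $\kappa_1+O(\delta)$.
\item A vertex $a'$ with one idle port and the tree of depth $r$ below it. Joining two copies of this piece through their idle ports gives a subtree of $\cT$, and duplicating a vector preserves its Rayleigh quotient. So the same bound holds.
\item The set $B_{2r+2}-U$, with a tree of depth $r$ attached in place of each deleted edge $wu$, where $w\notin U$ and $u\in U$. Map $B_{2r+2}-U$ to itself. Map the root of the attached tree to $u$, and continue by unfolding $G$. Since $u$ is at distance exactly $r+1$ from $B$, the image avoids $B$. This is an immersion into $P_G[B_{2r+2}-B]$, whose norm is at most $\kappa+O(\delta)$ by \eqref{eq:small}.
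\end{enumerate}
Proposition~\ref{prop:glue} with $Y=V$ gives $\lambda(G')\le\kappa+2/r+O(\sqrt\delta)$. The two steps change $O(\delta N)$ edges, so a sufficiently small $\delta$ works.
\end{proof}

\subsection{Finding a spread-out vector}

We use Grothendieck--Pietsch factorization in the following form \cite[Theorem 3.2]{LLV17}. For every real matrix $M$ with $N$ columns and every $\delta>0$, some set of at least $(1-\delta)N$ columns forms a submatrix of operator norm at most $2\|M\|_{\infty\to2}/\sqrt{\delta N}$.

\begin{lemma}\label{lem:spread}
Fix $d$, $\eps$, and $0<\kappa<\lambda^\alpha$. Let $\Pi$ project onto the eigenspaces of $P-J$ with eigenvalue at least $\kappa$. There is a constant $c>0$ such that, if $G$ is $\eps$-far from the property $\lambda(G)\le\lambda^\alpha$, then the range of $\Pi$ contains a unit vector $w$ with $\|w\|_1\ge c\sqrt N$.
\end{lemma}

\begin{proof}
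Let $\gamma=(\lambda^\alpha-\kappa)/2$, take $\delta$ from Lemma~\ref{lem:repair}, and put $c=\sqrt{\gamma\delta}/2$. If there is no such $w$, then $\|\Pi\|_{\infty\to2}=\|\Pi\|_{2\to1}<c\sqrt N$. The factorization gives a set $Y$ with $|Y|\ge(1-\delta)N$ and $\|\Pi[Y]\|\le4c^2/\delta=\gamma$. Since $P-J\preceq\kappa I+\Pi$, we obtain $\lambda(G;Y)\le\kappa+\gamma$. By Lemma~\ref{lem:repair}, fewer than $\eps dN$ edge changes bring the eigenvalue down to $\kappa+2\gamma=\lambda^\alpha$. This is a contradiction.
\end{proof}

\subsection{The algorithm}

Choose $\lambda<\lambda_1<\kappa<\lambda^\alpha$, with $\lambda_1$ and $\kappa$ so close to the endpoints that $\beta=\ln\kappa/\ln\lambda_1<1$ satisfies $1/(3-\beta)<1/(3-\alpha)+\eta$. Let $c$ and $\Pi$ be as in Lemma~\ref{lem:spread}. Put $K=\lceil N^{1/(3-\beta)}\rceil$, and let $L$ be the least integer with $\lambda_1^{2L}\le1/K$. Then $L=O(\log N)$ and $\kappa^{2L}=\Theta(K^{-\beta})$.

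We use two standard quantum subroutines.
\begin{itemize}
\item \emph{Filtering} \cite{GSLW19}. There is a real polynomial $F$ of degree $O(\log N)$ with $|F|\le1/2$ on $[-1,1]$, with $|F|\le N^{-2}$ on $[-1,\lambda]$, and with $F\ge1/4$ on $[\kappa,1]$. Given a unitary that has $P$ as a block, one can implement a unitary that has $F(P)$ as a block with $O(\deg F)$ calls. For the first unitary, use the involution on ports that swaps the two ends of each edge and fixes idle ports. It costs $O(d)$ queries, and its block for the uniform superposition over port numbers is $P$.
\item \emph{Amplitude amplification} \cite{BBHT98}. Suppose that a procedure succeeds with amplitude $a\le1/2$. With $O(1/\xi)$ calls to it and its inverse, one observes success with probability at least $1/4$ if $a\ge\xi$, and with probability $O(a^2/\xi^2)$ in any case.
\end{itemize}

Let $C$ be a sufficiently large constant, and set $\xi=\frac{c}{16}\kappa^L\sqrt{K/(CN)}$. The algorithm performs $\lceil64/c^2\rceil$ independent rounds of the following steps, and accepts if no round rejects.
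\begin{enumerate}
\item Pick a uniformly random vertex $s$. Run $K$ independent walks of length $L$ from $s$ according to $P$, and let $\hat p$ be the empirical distribution of their endpoints.
\item Reject if $\|\hat p\|^2>C/K$.
\item Consider the procedure that prepares $\hat p/\|\hat p\|$, applies $F(P)$, and projects orthogonally to the uniform vector. Its success amplitude is $\|(I-J)F(P)\hat p\|/\|\hat p\|$. Amplify it with parameter $\xi$, and reject if success is observed.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
We have $1/\xi=O(\sqrt{N/K^{1-\beta}})=O(K)$. So the algorithm makes $O(K\log N)$ queries, which is within the stated bound.

Suppose that $\lambda(G)\le\lambda$, and let $p_i$ be the distribution of a walk after $i$ steps. Put $\delta=(\lambda_1-\lambda)/(d+1)$. Write $p_i=p'+p''$, where $p'$ contains the entries larger than $1/(\delta N)$. Then $\|p''\|\le(\delta N)^{-1/2}$. The support of $p'$ and its neighbors form a set of at most $(d+1)\delta N$ vertices, so \eqref{eq:small} gives $\|Pp'\|\le\lambda_1\|p'\|$. Hence $\|p_{i+1}\|\le\lambda_1\|p_i\|+(\delta N)^{-1/2}$, and $\|p_L\|\le\lambda_1^L+O(N^{-1/2})$. It follows that
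\[
\E\|\hat p\|^2\le\|p_L\|^2+1/K=O(1/K).
\]
By Markov's inequality, for large $C$ the total probability of rejecting in Step 2 is at most $1/4$. The amplitude in Step 3 is at most $N^{-2}$, so that step rejects with probability $o(1)$.

Now suppose that $G$ is $\eps$-far from the property $\lambda(G)\le\lambda^\alpha$, and take $w$ from Lemma~\ref{lem:spread}. Let $S$ be the set of $s$ with $|w(s)|\ge c/(2\sqrt N)$. Then $c\sqrt N\le c\sqrt N/2+\sqrt{|S|}$, so $|S|\ge c^2N/4$.

On the range of $\Pi$, the matrix $P$ has eigenvalues at least $\kappa$. So this range contains a vector $g$ with $\|g\|\le1$ and $P^Lg=\kappa^Lw$. Given $s$, the quantity $\langle g,\hat p\rangle$ is an average of $K$ independent samples with mean $\kappa^Lw(s)$. When $s$ is uniform, each endpoint is uniform as well. Therefore
\[
\E\big(\langle g,\hat p\rangle-\kappa^Lw(s)\big)^2\le\frac1{KN}.
\]
A deviation larger than $c\kappa^L/(4\sqrt N)$ thus has probability at most $16/(c^2K\kappa^{2L})=o(1)$. With probability at least $c^2/8$, we conclude that
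\[
\|\Pi\hat p\|\ge|\langle g,\hat p\rangle|\ge\frac{c\kappa^L}{4\sqrt N}.
\]
In that case, either Step 2 rejects, or the amplitude in Step 3 is at least $\|\Pi\hat p\|/(4\|\hat p\|)\ge\xi$. Each round therefore rejects with probability at least $c^2/32$, and the algorithm accepts with probability at most $e^{-2}$.
\end{proof}

\section{Quantum lower bound for testing expansion}

\subsection{Correlations on good databases}\label{app:corr}

\begin{proof}[Proof of Proposition~\ref{prop:corr}]
Let $S_\ell(x,y)$ count the paths of length $\ell$ from $x$ to $y$ in $D$, and put $S=\sum_{\ell\ge0}\theta^\ell S_\ell$. We start with Fisher's bound \cite{Fis67}, which says that $0\le C_D\le S$ entrywise. To see this, take $x\ne y$ and expand the product defining $\pi_D$. This gives
\[
C_D(x,y)=\sum_{\partial F=\{x,y\}}\theta^{|F|}\Big/\sum_{\partial F=\varnothing}\theta^{|F|},
\]
where $F$ ranges over edge sets of $D$ and $\partial F$ is the set of vertices of odd degree in $F$. Every $F$ in the numerator is the disjoint union of a path from $x$ to $y$ and an edge set with empty boundary, so the bound follows. It now suffices to prove the two estimates for $S$.

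\emph{Short paths.} Let $1\le\ell\le h$. By (G3) and the AM--GM inequality, a simple random walk from $x$ follows any given path of length $\ell$ from $x$ with probability at least $(\ell/(bh))^\ell$. So there are at most $(bh/\ell)^\ell\le b^\ell e^{h-\ell}$ such paths. Since $\theta^2b\le b^{1-\beta}$ and $e\le b^{1-\beta}$, this number times $\theta^{2\ell}$ is at most $q^{1-\beta}$. Using (G1) for the vertices at distance more than $h$, we get
\begin{equation}\label{eq:ball}
\sum_y\theta^{2\dist(x,y)}\le(h+1)q^{1-\beta}+q\theta^{2h}\le(h+2)q^{1-\beta}.
\end{equation}

Next let $1\le\ell\le2h$. By (G2) and Hall's theorem, the edges can be oriented so that all out-degrees are at most $2$. Give a step along an oriented edge weight $1/4$, and give a step against an edge, leaving its head $v$, weight $1/(2\deg v)$. Let $\omega(Q)$ be the product of the weights along a path $Q$. The paths of length $\ell$ from any one vertex have total weight at most $1$. Each vertex of $Q$ is the head of at most two of its edges. By (G3) and AM--GM, a path $Q$ and its reversal $\bar Q$ satisfy
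\[
\frac1{\omega(Q)\omega(\bar Q)}=\prod_{f\in Q}8\deg(\mathrm{head}(f))\le(2bh/\ell)^\ell\le b^\ell e^{2h-\ell}.
\]
For vectors $u$ and $v$, Cauchy--Schwarz now gives
\[
|u^TS_\ell v|\le(b^\ell e^{2h-\ell})^{1/2}\sum_Q\sqrt{\omega(Q)}\,|u(Q_0)|\,\sqrt{\omega(\bar Q)}\,|v(Q_\ell)|\le(b^\ell e^{2h-\ell})^{1/2}\|u\|\|v\|,
\]
where $Q_0$ and $Q_\ell$ are the ends of $Q$. Hence
\begin{equation}\label{eq:short}
\theta^\ell\|S_\ell\|\le q^{1-\beta}\qquad(0\le\ell\le2h).
\end{equation}

\emph{Paths that use few core edges.} The \emph{core} of $D$ is its largest subgraph of minimum degree at least $2$. In a component with a cycle, each vertex $y$ lies in a tree hanging from a unique core vertex $r(y)$, where $r(y)=y$ for core vertices. If $r(x)\ne r(y)$, a path from $x$ to $y$ consists of the tree path to $r(x)$, a core path to $r(y)$, and the tree path to $y$. All other pairs of vertices are joined by at most one path.

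Write $S=S'+S''$, where $S'$ accounts for the paths with fewer than $h$ core edges. By (G4), at most $c_0$ such paths join any two vertices. So $S'(x,y)\le c_0\theta^{\dist(x,y)}$, and by \eqref{eq:ball} each row of $S'$ has squared norm $O(hq^{1-\beta})$. The paths of length at most $2h$ contribute at most $(2h+1)q^{1-\beta}$ to $\|S'\|$, by \eqref{eq:short}. The longer ones contribute a matrix with entries at most $c_0q^{-\beta}$ on at most $q$ rows and columns. Hence $\|S'\|=O(hq^{1-\beta})$.

\emph{Paths that use many core edges.} We have $S''=U^TMU$. Here $U(r(y),y)=\theta^{\dist(r(y),y)}$, all other entries of $U$ vanish, and $M(x,y)$ is the sum of $\theta^{|Q|}$ over core paths $Q$ from $x$ to $y$ of length $|Q|\ge h$. The rows of $U$ have disjoint supports, so \eqref{eq:ball} gives $\|U\|^2\le(h+2)q^{1-\beta}$. The columns of $U$ have norm at most $1$. If $\|M\|\le1$, then $\|S''\|$ and the squared row norms of $S''$ are all at most $\|U\|^2$, and we are done.

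Call a vertex \emph{branching} if its degree in the core is at least $3$. By (G5), the sum of $\deg(v)-2$ over the core is at most $2m$, so the core degrees of the branching vertices sum to at most $6m$. Consider a core path from $x$ of a given length in $[1,2h]$. It is determined by the last edge on which it leaves $x$ or a branching vertex, together with its initial segment up to that edge. By (G4), there are at most $m'=c_0(6m+2)$ such paths.

A path with length in $[ih,(i+1)h)$, where $i\ge1$, splits into $i$ pieces with prescribed lengths in $[h,2h]$. So every row sum of the symmetric matrix $M$ is at most $h\sum_{i\ge1}(m'\theta^h)^i$. This is $o(1)$, because $m'\theta^h=O(mq^{-\beta/2})=O(N^{-\eta/2})$.
\end{proof}

\subsection{The database is good with high probability}\label{app:good}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
We first claim that, in any intermediate state and for any set $F$ of pairs,
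\begin{equation}\label{eq:contain}
\Pr[F\subseteq D]\le(4p)^{|F|}.
\end{equation}
Let $\nu$ be the probability mass function of $\cB_0$. The component of the state with query register $x$ has the form
\[
\Big(\prod_fe^{-t_fa_f}\Big)\sum_X\sqrt{\nu(X)}\,\phi_{X,x}\otimes\ket X,
\]
where $f$ ranges over pairs, $0\le t_f\le\tau$, and $\sum_x\|\phi_{X,x}\|^2=1$ for each $X$. For such $t_f$,
\[
e^{t_fa_f}\ket1\bra1e^{-t_fa_f}\preceq2p\ket0\bra0+2\ket1\bra1.
\]
Take the tensor product of these inequalities over $f\in F$. The resulting upper bound is diagonal in $X$ and does not depend on $x$. Its expectation is $(2p(1-p)+2p)^{|F|}$, which proves \eqref{eq:contain}. We now check the five conditions.

(G1) By \eqref{eq:contain}, some degree exceeds $\Delta$ with probability at most $N(4ek/\Delta)^\Delta=N^{-\omega(1)}$. A query at $x$ changes only pairs that contain $x$, so every database in the support has a vertex cover of size at most $T$. If its degrees are at most $\Delta$, then it has at most $T(\Delta+1)\le q$ non-isolated vertices.

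(G2) Given (G1), it suffices to consider sets of size $v$ with $6\le v\le q$. The probability of a violation is at most
\[
\sum_v\binom Nv\binom{\binom v2}{2v}(4p)^{2v}\le\sum_v(e^3k^2v/N)^v=O(N^{-3}),
\]
since $q\le\sqrt N$.

(G3) A violating path is incident to at least $bh/16-2h\ge t:=100kh$ edges other than its own. It has at most $3h$ vertices. So the probability of a violation is at most
\[
\sum_{\ell\le2h}N(4k)^\ell\binom{3hN}{t}(4p)^t\le(2h+1)Nq^2(0.12e)^t\le N^2e^{-t}.
\]
We have $h\ge\ln N/(3\ln b)$ and $b\ge4000$, so $t=bh/20\ge8\ln N$.

(G4) Fix a constant $j$. For vertices $x$ and $y$, consider the subgraph induced by the vertices within distance $h$ of $\{x,y\}$, with a breadth-first spanning forest rooted at $x$ and $y$. This subgraph contains all paths of length at most $2h$ between $x$ and $y$. Any two of these paths differ by an element of its cycle space. So if it has fewer than $j$ non-forest edges, there are at most $c_0:=2^j$ such paths.

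Otherwise, take $j$ non-forest edges together with the forest paths from their $2j$ ends to the roots. This witness can be built from $x$ and $y$ by attaching $2j$ paths in turn, each with at most $h$ new vertices, and then joining their ends in pairs. Each path starts at one of at most $2jh+2$ existing vertices. By \eqref{eq:contain}, the probability that some witness is present is at most
\[
N^2\Big((2jh+2)\sum_{\ell\le h}(4k)^\ell\Big)^{2j}(4p)^j=N^2\cdot O(h^2q^2/N)^j.
\]
Since $q^2/N=N^{-\Omega(1)}$, this is $O(N^{-3})$ for a suitable $j$ depending on $\beta$.

(G5) Here we use the bound on the number of queries once more. Let $\Psi$ be the diagonal observable
\[
\Psi(D)=N^{3\min\{\cyc(D)/m,\,1\}}.
\]
Its expectation $\langle\Psi\rangle$ starts at $1$, and changes only during the $2T$ evolutions $e^{\pm uA_0}$. Let $\psi_{x,D}$ be the component of the current state with query register $x$ and database $D$. During these evolutions,
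\[
\Big|\frac{d}{du}\langle\Psi\rangle\Big|\le2\tau\sum_{x,D}\ \sum_{y:\,xy\notin D}\big(\Psi(D+xy)-\Psi(D)\big)\,\|\psi_{x,D}\|\,\|\psi_{x,D+xy}\|.
\]
Since $\Psi\le N^3$, the databases $D$ with a degree above $\Delta$ contribute $N^{-\omega(1)}$, by Cauchy--Schwarz and the estimate for (G1).

For any other $D$, the difference vanishes unless $y$ is one of the at most $q$ non-isolated vertices. Adding an edge raises $\cyc$ by at most $1$, so the difference is at most $2z\sqrt{\Psi(D)\Psi(D+xy)}$, where $z=3\ln N/m\le1$. Moreover, each pair $(x,D+xy)$ arises at most $\Delta+1$ times. By Cauchy--Schwarz, these terms total at most $4\tau z\sqrt{q(\Delta+1)}\,\langle\Psi\rangle$. As $\langle\Psi\rangle\ge1$, integration gives
\[
\ln\langle\Psi\rangle\le\tilde O\Big(\frac{T\sqrt{q/N}}{m}\Big)+o(1)=\tilde O\Big(N^{-\eta/2}\sqrt{q^{3-\beta}/N}\Big)+o(1)=o(1).
\]
Markov's inequality now yields $\Pr[\cyc(D)\ge m]=O(N^{-3})$.
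\end{proof}

\subsection{From the block model to bounded degree}\label{app:red}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Consider the set $V\times\{1,\ldots,d\}$ of ports. The auxiliary randomness consists of an independent uniform port number $i(x,y)$ for every ordered pair $(x,y)$, and a uniform perfect matching $M$ of the ports.

An edge $xy$ of $X$ \emph{claims} the pair of ports $(x,i(x,y))$ and $(y,i(y,x))$. Keep this pair if no other edge claims either port. The kept pairs form a partial matching $F$. The union of $M$ and $F$ consists of alternating cycles, and of alternating paths that end at ports not covered by $F$. Extend $F$ to a perfect matching $M_F$ by matching the two ends of each path. By symmetry, conditioned on $\sigma$ and $F$, the added pairs form a uniform matching of the uncovered ports. The matching $M_F$ defines a $d$-regular multigraph on $V$. We obtain $G$ by deleting its loops and merging parallel edges.

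(a) Two star queries determine whether a port is covered by $F$, and if so, its partner. With high probability $X$ has at most $kN$ edges, so $F$ covers at most half of the ports. Reveal $M$ along the alternating path from an uncovered port. Each of the first $O(\log N)$ steps reaches a covered port with conditional probability at most $2/3$. By a union bound, with high probability every such path has at most $5\ln N$ edges of $F$. Cutting off the paths at this length, we can compute and uncompute the sorted adjacency list of any vertex with $O(\log N)$ star queries.

(b) Let $X\sim\cB_0$. Define $p'$ by $d^2p'/(1-p')=p/(1-p)$. Let $Y$ be the random graph on the \emph{ports} in which each pair is an edge independently with probability $p'$. Let $\mathcal E$ be the event that $Y$ has no edge between ports of the same vertex, and at most one edge between the ports of any two vertices. Then
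\[
\Pr[\mathcal E]=(1-p')^{N\binom d2}\big(1-O(N^{-2})\big)^{\binom N2}=\Omega(1).
\]
Conditioned on $\mathcal E$, the graph $Y$ is distributed exactly as the set of claimed pairs, and $F$ is its set of isolated edges. Without the conditioning, the construction of $M_F$ from $Y$ and $M$ is invariant under all permutations of the ports, so it produces a uniform perfect matching. Hence any event that has high probability for a uniform matching has high probability for $M_F$.

For a uniform matching, Friedman's theorem states that with high probability the second adjacency eigenvalue of the multigraph is at most $2\sqrt{d-1}+1$. (See \cite{Fri08}; for this model, use \cite[Theorem 2]{Bor20} and the Ihara--Bass formula.) A first moment bound shows that, with high probability, there are no triple edges and the double edges are vertex-disjoint. Deleting loops does not change the walk matrix, and merging disjoint double edges changes it by at most $2/d$ in norm. Thus $\lambda(G)\le(2\sqrt{d-1}+3)/d\le3/\sqrt d$.

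(c) Let $X\sim\cB_\theta$. With high probability $|\sum_x\sigma_x|\le N^{2/3}$; fix such a $\sigma$. For a set $M'$ of pairs of ports, let $s(M')$ be the sum of $\sigma_x\sigma_y$ over its pairs, where $x$ and $y$ own the two ports. Then
\[
\sigma^TP_G\sigma=N-\frac1d\sum_{xy\in G}(\sigma_x-\sigma_y)^2\ge\frac2d\,s(M_F).
\]
Given that $xy$ is an edge of $X$, its pair is kept with probability $e^{-2k/d}+o(1)=e^{-1/2}+o(1)$, uniformly in $x$ and $y$. So $\E\,s(F)=(e^{-1/2}\theta k/2+o(1))N$. Resampling the edge and the port numbers of one pair $xy$ affects $F$ with probability $O(1/N)$, and changes $s(F)$ by $O(1)$. By the Efron--Stein inequality, $s(F)$ has variance $O(N)$.

Given $F$, suppose that there are $n$ uncovered ports, and that their signs sum to $\zeta$. As in (a), we may assume $n\ge dN/2$. The expectation of $s(M_F-F)$ is $(\zeta^2-n)/(2(n-1))\ge-1$. Switching two pairs of the matching changes this sum by at most $4$. So Azuma's inequality for random matchings \cite{Wor99} shows that it is at least $-N^{2/3}$ with high probability. Altogether, with high probability,
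\[
\sigma^TP_G\sigma\ge\big(e^{-1/2}\theta/4-o(1)\big)N\ge0.15\,\theta N.\qedhere
\]
\end{proof}

\end{document}
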